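# Effect of group-velocity mismatch on the number of soliton clusters in coupled Kerr cavities with high-order dispersion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study two dissipative solitons in weakly coupled, coherently driven Kerr cavities with dispersion of any finite order. Assuming that each isolated cavity has a stable soliton, we prove that their clusters lie on a single curve, which determines the relative soliton velocity with a small relative error at all separations. For identical cavities with nondegenerate oscillatory tails, we find the shape of this curve uniformly in the coupling. On the infinite line there is then exactly one group-velocity mismatch at which infinitely many stable clusters coexist. To leading order it is given by an explicit formula involving the dependence of the single-soliton drift on the pump. Near this value the number of clusters obeys a logarithmic law, and the saddle-node bifurcations generically accumulate geometrically. In a long ring the number of stable clusters at the critical mismatch grows at least linearly with the round-trip time.

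## I. Introduction

Dissipative Kerr solitons are the pulses behind microresonator frequency combs [1], and their standard model is the Lugiato–Lefever equation (LLE) [2]. Solitons in two coupled resonators can lock their repetition rates [3]. The locked pair, called a cluster, keeps a fixed delay between its pulses.

In a single cavity, distant solitons interact through their tails and bind when the tails oscillate [4–6]. Cherenkov radiation caused by third-order dispersion (TOD) or fourth-order dispersion greatly extends the range of this interaction [7,8]. Rigorous theories of well-separated pulses are available [9,10], and they have produced stable multipulses of the single LLE [11].

Clusters in two coupled LLEs without TOD were analyzed by Dolinina et al. [12]. Vladimirov [13] recently included TOD, derived interaction equations to first order in the coupling $\kappa$, and computed their coefficients numerically. He found multiple clusters near a suitable group-velocity mismatch $V$, read from the computed curves, and saddle-node bifurcations away from it. This leaves open what determines that mismatch and how many clusters exist. A first-order equation cannot settle the second question, because the oscillating force decays exponentially with separation and falls below the neglected $O(\kappa^2)$ terms.

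Here we answer both questions for the full equations. We replace the first-order equation by one with a controlled *relative* error (Result 1). We then find the critical mismatch and the force at large separations (Result 2), and count the clusters (Results 3 and 4). We use the adjoint-mode projection of Refs. [4,9,10,13] and a stepwise stability estimate in the spirit of Ref. [14]. The particular difficulty is that the two cavities have the same tail exponents, so the limits of weak coupling and large separation do not commute.

## II. Model equations

After the substitution $A_{1,2}\to ie^{\pm i\delta/2}A_{1,2}$, where $\delta$ is the pump phase difference, the model of Ref. [13] reads

$$
\partial_tA_{1,2}=\mp\frac V2\,\partial_\xi A_{1,2}+F_{1,2}(A_{1,2})+i\kappa e^{\mp i\delta}A_{2,1},\tag{1}
$$

$$
F(A)=D(\partial_\xi)A-(k+i\theta)A+\mathcal N(A)+\eta,\qquad \mathcal N(A)=i|A|^2A .
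$$

The loss $k>0$, detuning $\theta$, pump $\eta>0$ and dispersion $D$ may differ between the cavities. We allow

$$
D(\mu)=\sum_{n\ \rm odd}d_n\mu^n+i\sum_{n\ \rm even}d_n\mu^n
$$

to have any degree $m\ge2$, with real $d_n$. The TOD model is $D=ib\mu^2+d\mu^3$. The fields are $T$-periodic in $\xi$, and $T=\infty$ means the line.

We regard each field as a real two-vector and write $J$ for multiplication by $i$. The pairing $\langle f,g\rangle=\int f\cdot g\,d\xi$ is extended bilinearly when parameters are complex, and $\|\cdot\|$ is the $H^1$ norm. Constants, including those in $O(\cdot)$, are independent of $\kappa$, $T$, time and the soliton separation.

Let $Q(\xi-ct)$, with $Q=Q^\infty+q$, be a soliton of an isolated cavity on a background of intensity $I=|Q^\infty|^2$. The linearization about it is $L=F'(Q)+c\partial_\xi$. Far from the soliton, $L$ has the symbol

$$
\Delta(\mu)=X(\mu)+Y(\mu)J+\mathcal S,\qquad \det\Delta=X^2+Y^2-I^2,\tag{2}
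$$

$$
X=\sum_{n\ \rm odd}d_n\mu^n+c\mu-k,\qquad Y=\sum_{n\ \rm even}d_n\mu^n-\theta+2I .
$$

Here $\mathcal S$ is the symmetric traceless matrix of $w\mapsto i(Q^\infty)^2\bar w$. Our two assumptions concern only the isolated cavities on the line.

**(A) Stability.** The background is stable: $I^2-Y(i\Omega)^2<k^2$ for real $\Omega$. The only eigenvalue of $L$ with $\operatorname{Re}\lambda\ge0$ is the algebraically simple eigenvalue zero.

Let $\psi$ be the adjoint neutral mode, with $L^\dagger\psi=0$ and $\langle\psi,q'\rangle=1$. Section V shows that, under (A), the soliton persists for $T_0\le T\le\infty$ and satisfies

$$
\|e^{tL}w\|\le Ce^{-\nu t}\|w\|\quad\text{if }\langle\psi,w\rangle=0,\tag{3}
$$

with $\nu>0$ independent of $T$. In particular, the bordered operator

$$
(z,a)\mapsto(Lz+aq',\ \langle\psi,z\rangle),\qquad H^{m+1}\times\mathbb R\to H^1\times\mathbb R,\tag{4}
$$

has a uniformly bounded inverse. By (A), the roots of $\det\Delta$ lie at a distance $\gamma>0$ from the imaginary axis. Since $q$ and $\psi$ solve analytic ordinary differential equations, they decay exponentially and extend analytically to a strip around the real axis.

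**(B) Oscillatory tails.** The cavities are identical, and one of the following holds with $\mu_0=-\gamma+i\omega$, $\omega>0$.

- (B1) The roots nearest to the imaginary axis are the simple pair $\mu_0,\bar\mu_0$. This is the Cherenkov case, up to reflection of $\xi$.
- (B2) $D$ and $Q$ are even, $c=0$, and the nearest roots are the simple quadruple $\pm\mu_0,\pm\bar\mu_0$. In this case we restrict attention to $\cos\delta\ne0$.

The nearest roots must actually appear in the tails: neither $q(\xi)$ nor $\psi(-\xi)$ is $o(e^{-\gamma\xi})$ as $\xi\to+\infty$. Finally, $X(\mu_0)$ and $Y(\mu_0)$ are not both real. This last condition is automatic in the TOD model with $b\neq0$, where $\operatorname{Im}Y(\mu_0)=-2b\gamma\omega$.

For TOD, Ref. [13] finds numerically a stable soliton with Cherenkov tails in both $q$ and $\psi$. We assume these single-cavity properties and do not prove them.

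Without TOD they can be verified. Take $D=i\mu^2$, $k=\epsilon$ and $\eta=\epsilon\eta_0$, with $\pi^2\eta_0^2>8\theta>0$. For small $\epsilon>0$, Bengel [15, Theorems 1 and 2] constructs an even soliton with $Q^\infty=O(\epsilon)$ and a simple zero eigenvalue. The rest of its spectrum lies in $\operatorname{Re}\lambda\le-\epsilon$. Thus (A) holds, and the roots obey $\mu^2=\theta-2I\pm i\sqrt{k^2-I^2}$. There are no faster decaying modes, so the tail amplitudes cannot vanish and (B) holds in the form (B2).

## III. Soliton interaction equations

This section does not use (B). It also applies to a shorter ring if Eq. (3) holds there.

*The cluster branch.* A solution $\Phi(\xi-vt)$ of Eq. (1) satisfies

$$
\mathcal F_{1,2}(\Phi;a)\equiv F_{1,2}(\Phi_{1,2})+a_{1,2}\Phi_{1,2}'+i\kappa e^{\mp i\delta}\Phi_{2,1}=0,\tag{5}
$$

where $a_{1,2}=v\mp V/2$. We prescribe the separation $s$ and treat $a_1,a_2$ as unknowns. Let $E=(E_1,E_2)$, with $E_j=Q_j^\infty+O(\kappa)$, be the constant solution of Eq. (5), and set

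$$
\Phi=E+\big(q_1+z_1,\ q_2(\cdot-s)+z_2\big),\qquad
\langle\psi_1,z_1\rangle=\langle\psi_2(\cdot-s),z_2\rangle=0.\tag{6}
$$

At $\kappa=0$ the solution is $z_j=0$, $a_j=c_j$. For real $s$, the derivative with respect to $(z,a)$ consists of two translated operators (4). Its inverse is therefore bounded uniformly in $s$, and remains so in a strip $|\operatorname{Im}s|<\rho$.

The implicit function theorem gives a locally unique solution, analytic and uniformly bounded for $s$ in this strip and complex $|\kappa|<\kappa_0$. By the Schwarz lemma and Cauchy's estimates, $z_j$, $a_j-c_j$ and their $s$-derivatives are $O(\kappa)$. A cluster of separation $s$ thus exists at

$$
V=\mathcal V(s)\equiv a_2(s)-a_1(s),
$$

and moves with velocity $v(s)=[a_1(s)+a_2(s)]/2$. Differentiating Eq. (5) in $\kappa$ and pairing with $\psi_j$ gives

$$
\begin{aligned}
\mathcal V(s)&=c_2-c_1+\kappa G(s)+O(\kappa^2),\\
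G(s)&=\langle\psi_1,ie^{-i\delta}Q_2(\cdot-s)\rangle-\langle\psi_2,ie^{i\delta}Q_1(\cdot+s)\rangle .
\end{aligned}\tag{7}
$$

For identical cavities, $G$ is the function $S_-\sin\delta+C_-\cos\delta$ of Ref. [13].

*Motion near the branch.* Let $V$ lie in any fixed bounded interval. Consider a solution for which each $A_j-E_j$ is initially close in $H^1$ to a translate of $q_j$. Define the positions $\xi_j(t)$ by

$$
\langle\psi_j,A_j(t,\cdot+\xi_j)-E_j-q_j\rangle=0,
$$

which is possible because $\langle\psi_j,q_j'\rangle=1$. Put $s=\xi_2-\xi_1$, $U_1=\Phi_1$ and $U_2=\Phi_2(\cdot+s)$, and define $w_j,e_j$ by

$$
A_j(t,\cdot+\xi_j)=U_j(s)+w_j,\qquad \dot\xi_{1,2}\mp V/2=a_{1,2}(s)+e_{1,2}.
$$

Then $\langle\psi_j,w_j\rangle=0$. With $f=\mathcal V(s)-V$, we have exactly

$$
\dot s=f+e_2-e_1,\qquad
\partial_tw_j=L_jw_j+(a_j+e_j-c_j)w_j'+e_jq_j'+R_j,\tag{8}
$$

$$
R_j=\mathcal N(U_j+w_j)-\mathcal N(U_j)-\mathcal N'(Q_j)w_j+e_j(U_j-Q_j)'-\dot s\,\partial_sU_j+i\kappa e^{\mp i\delta}w_{3-j}(\cdot\mp s).
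$$

Suppose that $\kappa,\|w\|\le\varepsilon$, with $\varepsilon$ small. Then $\|R\|\le C(\varepsilon\|w\|+\kappa|e|+\kappa|f|)$. Pairing Eq. (8) with $\psi_j$, absorbing the small multiples of $|e|$, and using $\mathcal V'=O(\kappa)$, we obtain

$$
|e|+\|R\|\le C(\varepsilon\|w\|+\kappa|f|),\qquad |\dot f|\le C\kappa(|f|+\|w\|).\tag{9}
$$

Choose $t_0$ so that the factor in Eq. (3) is at most $1/8$. On each interval $[nt_0,(n+1)t_0]$, remove the $w_j'$ term by translating $w_j$ through $\int_{nt_0}^t(a_j+e_j-c_j)\,dt'=O(\varepsilon)$. This preserves norms and changes $L_j$ by a multiplication operator of size $O(\varepsilon)$. Duhamel's formula gives

$$
\|w(t)\|\le Ce^{-\nu(t-nt_0)}\|w(nt_0)\|+C'\int_{nt_0}^t(\varepsilon\|w\|+\kappa|f|)\,dt'.
$$

Write $W_n=\|w(nt_0)\|$ and $f_n=|f(nt_0)|$. For small $\varepsilon$, this inequality and Eq. (9) yield, on the same interval,

$$
\|w(t)\|\le C(W_n+\kappa f_n),\qquad |f(t)|\ge\tfrac34f_n-C\kappa W_n,\qquad W_{n+1}\le\tfrac14W_n+C_1\kappa f_n .
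$$

For small $\kappa$ it follows that $W_{n+1}-4C_1\kappa f_{n+1}\le\frac12(W_n-4C_1\kappa f_n)$. Hence, with $\nu_1=(\ln2)/t_0$,

$$
\|w(t)\|+|e(t)|\le C\kappa|f(t)|+C\|w(0)\|e^{-\nu_1t}.\tag{10}
$$

Since $f$ is bounded, $\|w\|<\varepsilon$ persists for all time if $\kappa$ and $\|w(0)\|$ are small enough. We have proved

$$
\boxed{\ \dot s=[\mathcal V(s)-V]\,[1+O(\kappa)]+O\big(\|w(0)\|e^{-\nu_1t}\big).\ }\tag{11}
$$

The midpoint of the pair moves with velocity $v(s)$, up to the error (10).

*Long-time behavior.* At late times, a point where $f\ne0$ can be crossed in only one direction. Therefore $s(t)$ tends either to $\pm\infty$ or to a zero of $f$, and in the latter case $w\to0$. In particular, every cluster close to the soliton pair lies on the branch.

If $s(t)$ reaches a zero $s_c$ at a finite time, Gronwall's inequality applied backward, with $|f|\le C\kappa|s-s_c|$, gives $|s(0)-s_c|\le C\|w(0)\|$. On a ring $f$ is periodic, so $s$ is bounded whenever $f$ has a zero.

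If $f$ changes sign from positive to negative at $s_c$, only the integrable last term of Eq. (11) can increase $|s-s_c|$ nearby, and the cluster is stable. At any other isolated zero, initial data with $w(0)=0$ move away on at least one side.

**Result 1.** *Under (A), for small $\kappa>0$, Eq. (11) holds for all separations and all $t\ge0$. The clusters near the soliton pair are exactly the solutions of $\mathcal V(s)=V$. An isolated cluster is asymptotically stable in $H^1$, up to a common translation, if and only if $\mathcal V-V$ changes sign there from positive to negative. On a ring, every nearby solution approaches a cluster if $V$ is in the range of $\mathcal V$. Otherwise the solitons collide indefinitely, eventually at intervals $[1+O(\kappa)]\int_0^Tds/|\mathcal V-V|$.*

## IV. Effect of group velocity mismatch: Analytical results

We now take identical cavities and $T=\infty$. Exchanging the cavities gives

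$$
\mathcal V(-s;\delta)=-\mathcal V(s;-\delta),\tag{12}
$$

so it suffices to study $s\ge0$. Fix $\alpha<\gamma<\beta<2\alpha$ so that the strip $|\operatorname{Re}\mu|\le\beta$ contains only the nearest roots of $\det\Delta$.

*The critical mismatch.* We first seek two solutions $P^j=E+p^j$ of Eq. (5) with the *same* $a$, where $P^j$ has a soliton in cavity $j$ only. We impose $\langle\psi,p^j_j-q\rangle=0$. At $\kappa=0$ the derivative of this problem consists of two copies of (4) and two copies of $\Delta(\partial_\xi)$. It therefore has a locally unique solution $(P^1,P^2,a^*)$, analytic in $\kappa$. We define

$$
V_*=a_2^*-a_1^* .
$$

This is the mismatch at which the two one-soliton states of the coupled system move at the same velocity.

Let $\Psi^j$ be the adjoint neutral mode of $P^j$, normalized by $\langle\Psi^j,\partial_\xi p^j\rangle=1$. Let $\boldsymbol\Delta(\mu)$ be the $4\times4$ symbol of Eq. (5) linearized at $(E,a^*)$. For small complex $\kappa$, its roots satisfy $|\operatorname{Re}\mu|>\alpha$. The stable manifold theorem and its linear counterpart then give $|p^j|+|\Psi^j|\le Ce^{-\alpha|\xi|}$. Local solvability of the profile equations in complex $\xi$ extends this bound to a strip. The following estimates thus hold for complex $\kappa$ and $|\operatorname{Im}s|<\rho$, after decreasing $\kappa_0$ and $\rho$.

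Put $\Phi^0=E+p^1+p^2(\cdot-s)$ and $\varepsilon_s=(1+|s|)e^{-\alpha|s|}$. The residual $\mathcal R=\mathcal F(\Phi^0;a^*)$ contains only cross terms of $\mathcal N$, so $\|\mathcal R\|=O(\varepsilon_s)$. The conditions (6) are violated by the same order. The uniform invertibility in Sec. III gives

$$
\|\Phi-\Phi^0\|+|a(s)-a^*|\le C\varepsilon_s .\tag{13}
$$

Thus $\mathcal V(\pm\infty)=V_*$, and Eq. (7) yields $V_*=2\kappa\sin\delta\,\langle\psi,Q^\infty\rangle+O(\kappa^2)$.

Three identities evaluate this pairing. Rotating the phase of $Q$ gives $L(iQ)=-i\eta$, so $\langle\psi,i\rangle=0$. Differentiating the soliton equation in $\eta$ gives $L\partial_\eta Q+(\partial_\eta c)q'+1=0$, so $\langle\psi,1\rangle=-\partial_\eta c$. The power balance of the background is $\eta\operatorname{Re}Q^\infty=kI$. Consequently,

$$
\boxed{\ V_*=-\frac{2kI}{\eta}\,\frac{\partial c}{\partial\eta}\,\kappa\sin\delta+O(\kappa^2).\ }\tag{14}
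$$

Physically, the background of each cavity adds to the pump of the other. For $\sin\delta\neq0$ the two effective pumps differ, and so do the soliton drifts.

By Eq. (12), $V_*$ is odd in $\delta$ and vanishes exactly at $\delta=0,\pi$. This explains why Ref. [13] finds multiple clusters at zero mismatch for these two phases, and at opposite mismatches for opposite $\delta$. The further invariance $(\kappa,\delta)\to(-\kappa,\delta+\pi)$ reduces the error in Eq. (14) to $O(\kappa^3)$ at $\delta=\pm\pi/2$.

*The force between distant solitons.* Expand Eq. (5) about $(\Phi^0,a^*)$ and pair it with $\Psi^2(\cdot-s)$. This mode annihilates the linearization at $P^2(\cdot-s)$, which differs from that at $\Phi^0$ by $O(|p^1|)$. By Eq. (13), all terms containing $\Phi-\Phi^0$ therefore contribute $O(\varepsilon_s^2)$. Moreover,

$$
\mathcal R=[\mathcal N'(P^2(\cdot-s))-\mathcal N'(E)]\,p^1+O\big(|p^2(\cdot-s)|\,|p^1|^2\big),
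$$

and the last term also contributes $O(\varepsilon_s^2)$. Together with the same calculation for $\Psi^1$, this gives

$$
M\,[a(s)-a^*]=-\begin{pmatrix}\mathcal J_{12}(-s)\\ \mathcal J_{21}(s)\end{pmatrix}+O(\varepsilon_s^2),\qquad
\mathcal J_{jl}(s)=\langle h^j(\cdot-s),p^l\rangle .\tag{15}
$$

Here $h^j=[\mathcal N'(P^j)-\mathcal N'(E)]^{\mathsf T}\Psi^j$. The matrix $M_{jl}=\langle\Psi^j_l,\partial_\xi p^j_l\rangle$ is the identity up to $O(\kappa)$.

The profile equation can be written as $\boldsymbol\Delta(\partial_\xi)p^l=-g^l$, where $g^l=\mathcal N(P^l)-\mathcal N(E)-\mathcal N'(E)p^l$. Both $g^l$ and $h^j$ are $O(e^{-2\alpha|\xi|})$ in a strip. Their transforms $\hat g(\mu)=\int e^{-\mu\xi}g\,d\xi$ are therefore analytic for $|\operatorname{Re}\mu|<2\alpha$ and decay exponentially in $\operatorname{Im}\mu$. Fourier inversion gives

$$
\mathcal J_{jl}(s)=-\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\mu s}\mathcal K_{jl}(\mu)\,d\mu,\qquad
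\mathcal K_{jl}(\mu)=\hat h^j(-\mu)\cdot\boldsymbol\Delta(\mu)^{-1}\hat g^l(\mu).
$$

Hence $y(s)\equiv\mathcal V(s)-V_*$ satisfies

$$
y(s)=\frac1{2\pi i}\int_{-i\infty}^{i\infty}e^{\mu s}\mathcal K(\mu)\,d\mu+O(\varepsilon_s^2),\tag{16}
$$

where $\mathcal K$ is a linear combination of $\mathcal K_{21}(\mu)$ and $\mathcal K_{12}(-\mu)$ with coefficients analytic in $\kappa$.

Now assume (B). For $\operatorname{Re}s\ge-1$, move the contour to $\operatorname{Re}\mu=-\beta$. Then $y$ equals the sum of the residues near $\mu_0$ and $\bar\mu_0$, plus $O(e^{-\beta\operatorname{Re}s})$. At $\kappa=0$ the cavities decouple, and both $y$ and $\mathcal K$ vanish identically. The remainder is analytic in $\kappa$, so the Schwarz lemma improves it to $O(\kappa e^{-\beta\operatorname{Re}s})$. This factor of $\kappa$ makes the result uniform in the coupling.

Near $\mu_0$, $\det\boldsymbol\Delta$ has two roots $\mu_\pm=\mu_c\pm\sigma$, with $\mu_c$ and $\sigma^2$ analytic in $\kappa$. There $\boldsymbol\Delta=\operatorname{diag}(\Delta,\Delta)+O(\kappa)$, and $\Delta^{-1}$ has a simple pole, so $\mu_\pm=\mu_0+O(\kappa)$. In case (B1), $\mathcal K_{12}(-\mu)$ contributes no poles. In case (B2), reflection and uniqueness give $a^*=0$, so $\boldsymbol\Delta$ is even and both terms have the same denominator. In either case,

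$$
\mathcal K=\frac{\kappa H(\mu,\kappa)}{(\mu-\mu_c)^2-\sigma^2}
$$

near $\mu_0$, with $H$ analytic. For real $\kappa$ and $s$, the residues and their conjugates sum to

$$
\kappa\operatorname{Re}\Big\{e^{\mu_cs}\Big[\Gamma_1\frac{\sinh\sigma s}{\sigma}+\Gamma_2\cosh\sigma s\Big]\Big\}.\tag{17}
$$

The coefficients $\Gamma_1=H(\mu_+)+H(\mu_-)$ and $\Gamma_2=[H(\mu_+)-H(\mu_-)]/\sigma$ are analytic in $\kappa$. Expressions at $\sigma=0$ are understood as limits.

*The amplitude does not vanish.* The same contour shift for one cavity gives, as $\xi\to+\infty$,

$$
q(\xi)=2\operatorname{Re}(re^{\mu_0\xi})+O(e^{-\beta\xi}),\qquad
\psi(-\xi)=2\operatorname{Re}(\ell e^{\mu_0\xi})+O(e^{-\beta\xi}).
$$

By (B), $r$ and $\ell$ are nonzero right and left null vectors of $\Delta(\mu_0)$. Thus $r\ell^{\mathsf T}=\chi\,(X-YJ-\mathcal S)$, a multiple of the adjugate matrix with $\chi\ne0$.

In case (B1) the opposite tails are $O(e^{-\beta|\xi|})$. The only contribution of order $se^{-\gamma s}$ to Eq. (7) then comes from $-s<\xi<0$ in the second pairing:

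$$
G(s)-G(\infty)=-2s\operatorname{Re}\big[\ell^{\mathsf T}(J\cos\delta-\sin\delta)r\,e^{\mu_0s}\big]+O(e^{-\gamma s}).
$$

Comparison with Eq. (17) as $\kappa\to0$ gives

$$
\Gamma_1(0)=-4\chi\,[Y(\mu_0)\cos\delta-X(\mu_0)\sin\delta].\tag{18}
$$

If the bracket vanished, then $(X,Y)=\tau(\cos\delta,\sin\delta)$ for some $\tau$, and Eq. (2) would give $\tau^2=I^2$. Both $X$ and $Y$ would be real, contrary to (B). Hence *no pump phase cancels the oscillating force*.

In case (B2), $q$ is even and $\psi$ is odd, so the first pairing adds the same expression with $\delta\to-\delta$. Then $\Gamma_1(0)=-8\chi Y(\mu_0)\cos\delta$. This is nonzero, since $Y=0$ would force $X=\pm I$.

We can therefore define a bounded complex $s_0$ by $\tanh(\sigma s_0)/\sigma=-\Gamma_2/\Gamma_1$, and put $\Gamma=\Gamma_1/\cosh\sigma s_0$.

**Result 2.** *Under (A) and (B), the cluster curve tends to the value (14). Uniformly for $s\ge0$ and small $\kappa>0$,*

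$$
\boxed{\ \mathcal V(s)=V_*+\kappa\operatorname{Re}\Big[\Gamma e^{\mu_cs}\,\frac{\sinh\sigma(s-s_0)}{\sigma}\Big]+O(\kappa e^{-\beta s}),\ }\tag{19}
$$

*where $\Gamma$ has a nonzero limit as $\kappa\to0$. By Cauchy's estimates, the derivatives of the remainder obey the same bound.*

For $1\ll s\ll1/\kappa$ the envelope is proportional to $\kappa se^{-\gamma s}$, which exceeds the single-cavity decay law by a factor of $s$. At $s\sim1/\kappa$ the splitting of the roots matters. For example, at $\delta=0$ the symbol $\boldsymbol\Delta$ separates into two blocks that differ by $2\kappa J$, and Eq. (2) gives

$$
\sigma=\kappa\,\frac{Y}{XX'+YY'}\Big|_{\mu_0}+O(\kappa^2),
$$

with a nonzero leading coefficient. The first-order theory omits the factor $e^{(\mu_c-\mu_0)s}\sinh(\sigma s)/(\sigma s)$. Its oscillating force is then wrong by a relative amount of order one at $s\sim1/\kappa$.

*Counting the clusters.* Let $Z(s)=\sinh[\sigma(s-s_0)]/\sigma$, and let $\zeta$ be the zero $s_0+i\pi n/\sigma$ of $Z$ nearest to the real point $s$. Elementary properties of $\sinh$ give

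$$
|Z|\ge\frac2\pi|s-\zeta|,\qquad \frac{Z'}Z=\frac1{s-\zeta}+O(\kappa),\qquad Z''=\sigma^2Z .
$$

Fix a large constant $K$ and call $s$ regular if $|s-\zeta|\ge K$. The other points of an interval $[0,S]$ lie in $O(1+\kappa S)$ intervals of length at most $2K$. At regular points, Eq. (19) gives

$$
y^{(n)}(s)=\kappa|\Gamma Z|e^{s\operatorname{Re}\mu_c}\big[\operatorname{Re}(\mu_0^ne^{i\varphi})+O(K^{-1}+\kappa)\big],\qquad n=0,1,2,\tag{20}
$$

where $\varphi=\arg(\Gamma Ze^{\mu_cs})$. This phase satisfies

$$
\varphi'=\omega+O(\kappa)+\operatorname{Im}(s-\zeta)^{-1}>0,
$$

and the last term integrates to at most $\pi$ in modulus for each zero $\zeta$.

Where $\operatorname{Re}(\mu_0e^{i\varphi})=0$, we have $|\cos\varphi|=\omega/|\mu_0|$ and $\operatorname{Re}(\mu_0^2e^{i\varphi})=-|\mu_0|^2\cos\varphi$. Each increase of $\varphi$ by $2\pi$ therefore produces one positive maximum and one negative minimum of $y$. Both are nondegenerate and, for large $K$, exceed $\kappa e^{s\operatorname{Re}\mu_c}$ in modulus.

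Each nonregular interval contains a bounded number of critical points. Indeed, $e^{-s\operatorname{Re}\mu_c}y'/\kappa$ is analytic and bounded on a complex rectangle of fixed size around the interval. By Eq. (20), its modulus is bounded below at some nearby regular point, so Jensen's inequality applies. Altogether, the number of maxima in $[0,S]$ is

$$
\frac{\omega S}{2\pi}+O(1+\kappa S).\tag{21}
$$

Now write $|V-V_*|=\kappa e^{-\Lambda}$. For $s\le\Lambda/|\operatorname{Re}\mu_c|$, each descent from a maximum to a minimum within a regular interval crosses the level $V-V_*$. By Result 1 it gives a stable cluster.

Conversely, $|y|\le C\kappa(1+s)e^{-(\gamma-C\kappa)s}$ excludes clusters beyond $\Lambda/\gamma+O(\ln\Lambda+\kappa\Lambda)$, and any two stable clusters are separated by a maximum. If $\kappa\Lambda$ is small, the envelope at regular points is comparable to $\kappa se^{-\gamma s}$ throughout this range, apart from a bounded initial interval. Both thresholds then become $(\Lambda+\ln\Lambda)/\gamma+O(1)$. Equation (12) supplies the same count for $s<0$.

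Finally, fix $\kappa$. If $\operatorname{Re}\sigma\neq0$, choose the sign of $\sigma$ so that $\operatorname{Re}\sigma>0$. The exponential $e^{\mu_+s}$ then dominates Eq. (19) and its derivatives as $s\to\infty$. For $\sigma=0$ the dominant term is $se^{\mu_+s}$. In both cases the spacing of the extrema tends to $\pi/\operatorname{Im}\mu_+$.

**Result 3.** *Under (A) and (B), for every sufficiently small $\kappa>0$, the line supports infinitely many stable clusters at $V=V_*$ and finitely many at every other $V$. For $\Lambda=\ln(\kappa/|V-V_*|)\ge2$, their number is*

$$
\boxed{\ N(V)=\frac{\omega}{\pi\gamma}\,\Lambda+O(\ln\Lambda+\kappa\Lambda).\ }\tag{22}
$$

*When $\kappa\Lambda$ is sufficiently small, $N=\frac{\omega}{\pi\gamma}(\Lambda+\ln\Lambda)+O(1)$. Unless $\sigma$ is purely imaginary and nonzero, the successive saddle-node values $V_n$ with $s>0$ obey*

$$
\lim_{n\to\infty}\frac{V_{n+1}-V_*}{V_n-V_*}=-\exp\Big(\frac{\pi\operatorname{Re}\mu_+}{\operatorname{Im}\mu_+}\Big)=-e^{-\pi\gamma/\omega}+O(\kappa).\tag{23}
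$$

Ratios of the form (23) are familiar from Shilnikov bifurcations [16]. Here the exponent belongs to the more slowly decaying supermode of the coupled cavities.

## V. Effect of finite round-trip time

*Proof of Eq. (3).* This argument uses only (A). Write $L=\Delta(\partial_\xi)+W(\xi)$, where $W$ decays exponentially. Background stability bounds $[\lambda-\Delta(i\Omega)]^{-1}$ uniformly for real $\Omega$ and $\operatorname{Re}\lambda\ge0$. For bounded $Y$ this follows by compactness. For large $|Y|$, the matrix $YJ+\mathcal S$ is uniformly diagonalizable with imaginary eigenvalues. Changing $c$ only shifts $\operatorname{Im}\lambda$.

On a ring, start from the periodized functions $\sum_nq(\cdot+nT)$ and $\sum_n\psi(\cdot+nT)$. We claim that, for bounded $\lambda$ with $\operatorname{Re}\lambda\ge0$ and large $T$, the operator (4) with $L-\lambda$ in place of $L$ is uniformly bounded below.

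Otherwise there are normalized approximate null vectors $(z_n,a_n)$ with $T_n\to\infty$. A local weak limit solves $(L-\lambda)z+aq'=0$ and $\langle\psi,z\rangle=0$ on the line. Pairing with $\psi$ gives $a=0$, and (A) gives $z=0$. Thus $Wz_n\to0$, and the background bound forces $z_n\to0$, a contradiction. The operator has Fredholm index zero, so it is uniformly invertible.

The periodized functions have residuals $O(Te^{-\alpha T})$ for $\alpha<\gamma$. The implicit function theorem and the transposed linear problem give an exact ring soliton, velocity and adjoint mode within this distance of them. The preceding argument applies to the exact soliton as well. It bounds the resolvent of $L$ on $\langle\psi,w\rangle=0$ for bounded $\lambda$.

For large $\lambda$, use the basis $(w,\bar w)$. There $\Delta(i\Omega)$ equals $\operatorname{diag}(i\Pi_+,i\Pi_-)$ plus a constant matrix, where $\Pi_\pm(\Omega)$ are real polynomials of degree $m$. A Neumann series and the uniform bound above give

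$$
\big|[\lambda-\Delta(i\Omega)]^{-1}\big|\le C\sum_\pm\big(1+|\lambda-i\Pi_\pm(\Omega)|\big)^{-1}.
$$

Each summand has boundedly many monotone pieces. Comparing the Fourier sum with an integral, we bound the kernel of $[\lambda-\Delta(\partial_\xi)]^{-1}$ by

$$
\frac CT+C\sum_\pm\int\frac{d\Omega}{1+|\lambda-i\Pi_\pm(\Omega)|}.
$$

The set where $|\lambda-i\Pi_\pm|\le R$ has measure at most $CR^{1/m}$, and for fixed $R$ this measure tends to zero as $|\lambda|\to\infty$. Since $m\ge2$, the integrals tend to zero. As $\int|W|\,d\xi$ is bounded, the operator $|W|^{1/2}[\lambda-\Delta(\partial_\xi)]^{-1}|W|^{1/2}$ has norm below $1/2$ for large $T$ and $|\lambda|$. The Born series then bounds the resolvent of $L$.

The Gearhart–Prüss theorem [17] states that a strongly continuous semigroup on a Hilbert space decays exponentially if its resolvent exists and is bounded on $\operatorname{Re}\lambda\ge0$. Applied to the direct sum over $T\in[T_0,\infty]$, it gives uniform decay in $L^2$. Commuting with $L$ gives decay in $H^m$, and interpolation gives Eq. (3).

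*Clusters in a long ring.* Assume (B), and let $-1\le\operatorname{Re}s\le T/2+1$. Replace $p^1$ and $p^2$ in $\Phi^0$ by their periodizations. Equation (13) still holds. Regard the ring solution as a periodic function on the line, and pair Eq. (5) with the same localized modes $\Psi^j$.

Each $\mathcal J_{jl}$ in Eq. (15) is then summed over the periodic images. Every other new term involves either two images of one soliton or three distinct pulses. Such a group spans a distance of at least $T$, and these terms sum to $O(T^2e^{-\alpha T})$. This is $O(e^{-\beta\operatorname{Re}s})$ because $\beta<2\alpha$. Using the Schwarz lemma as before, we find that the ring curve is

$$
\mathcal V_T(s)=V_*+y(s)+y(s-T)+O(\kappa e^{-\beta s}),\qquad0\le s\le T/2,\tag{24}
$$

with the same bound for derivatives.

For $s\le T/2-C(\ln T+\kappa T)$, the term $y(s-T)$ and its derivatives are $O(\kappa e^{s\operatorname{Re}\mu_c})$. They can be absorbed in the error of Eq. (20), so the regular extrema persist. Counting them for both signs of $s$ gives our last result.

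**Result 4.** *Under (A) and (B), for all sufficiently small $\kappa>0$ and all $T\ge T_0$, the ring at $V=V_*$ supports at least*

$$
\frac{\omega T}{2\pi}-C(\ln T+\kappa T)
$$

*stable clusters.*

## VI. Conclusion

We have shown that a single curve $V=\mathcal V(s)$ governs the existence and stability of soliton clusters in weakly coupled Kerr cavities, as well as the motion between them. Its first-order term is the interaction function of Ref. [13]. The full curve remains accurate at arbitrarily large separations and arbitrarily close to the saddle-node bifurcations.

For identical cavities with Cherenkov tails, the multiple clusters observed in Ref. [13] correspond on the line to an infinite family, which exists for every pump phase at the mismatch (14). To leading order, this mismatch can be predicted from the background intensity and the pump dependence of the repetition rate of one resonator. The number of clusters and the spacing of their bifurcations are set by the ratio $\omega/\gamma$ of the tail.

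With TOD, these conclusions rest on the single-cavity assumptions (A) and (B). For the standard LLE in the regime of Ref. [15] with $\cos\delta\neq0$, they are unconditional. We have not estimated the admissible size of $\kappa$ or the length $T_0$. Distant clusters are exponentially weakly bound, so noise will limit how many can be observed.

## References

1. T. Herr et al., Nat. Photonics **8**, 145 (2014).
2. L. A. Lugiato and R. Lefever, Phys. Rev. Lett. **58**, 2209 (1987).
3. J. K. Jang et al., Nat. Photonics **12**, 688 (2018); arXiv:1806.02328.
4. K. A. Gorshkov and L. A. Ostrovsky, Physica D **3**, 428 (1981).
5. P. Parra-Rivas, D. Gomila, P. Colet, and L. Gelens, Eur. Phys. J. D **71**, 198 (2017).
6. A. Leshem et al., *Dynamics of interacting cavity solitons*, arXiv:2507.07851.
7. A. G. Vladimirov, S. V. Gurevich, and M. Tlidi, Phys. Rev. A **97**, 013816 (2018).
8. A. G. Vladimirov, M. Tlidi, and M. Taki, Phys. Rev. A **103**, 063505 (2021).
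9. B. Sandstede, Trans. Am. Math. Soc. **350**, 429 (1998).
10. S. Zelik and A. Mielke, Mem. Am. Math. Soc. **198**, no. 925 (2009).
11. L. Bengel and B. de Rijk, Physica D **483**, 134922 (2025).
12. Dolinina et al. (2026), as cited and summarized in Ref. [13].
13. A. G. Vladimirov, arXiv:2611.05305 (2026).
14. K. Promislow, SIAM J. Math. Anal. **33**, 1455 (2002).
15. L. Bengel, *Stability of solitary wave solutions in the Lugiato–Lefever equation*, Z. Angew. Math. Phys. **75** (2024); arXiv:2312.08205.
16. P. Glendinning and C. Sparrow, J. Stat. Phys. **35**, 645 (1984).
17. J. Prüss, Trans. Am. Math. Soc. **284**, 847 (1984).
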